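\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\G}{\mathrm G}
\newcommand{\IG}{\mathrm{IG}}
\newcommand{\OG}{\mathrm{OG}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\pt}{\mathrm{pt}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newcommand{\pf}{\noindent{\em Proof. }}
\newcommand{\qed}{\hfill$\Diamond$\par\vspace{1.5ex}}

\begin{document}
\begin{center}
{\LARGE On Quantum Cohomology Rings\\[4pt]
of Classical Grassmannians\\[4pt]
and the Uniqueness of their K\"ahler Structures}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1cm}

\noindent{\Large\bf Introduction}\\[2ex]
The quantum product of a Fano manifold deforms the cup product by counts of
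rational curves. Siebert and Tian \cite{ST} showed that a presentation of
the cohomology ring deforms along with it. For the Grassmannian they found
the one new coefficient by classifying the lines. The counts depend only on
the symplectic deformation class \cite{RT}, so one would like to know how
much of the complex geometry they retain. In this note we run the
computation backwards. For all but finitely many classical Grassmannians of
each rank $k$, we recover first the family of lines and then the manifold
from the quantum product and three Chern classes.

Fix $k\ge2$. We write $\G(k,n)$ for the manifold of $k$-planes in $\C^n$.
The submanifold of planes isotropic for a skew form of maximal rank is
$\IG(k,n)$, and that of planes isotropic for a non-degenerate quadratic
form is $\OG(k,n)$. For odd $n$ the manifold $\IG(k,n)$ is not homogeneous,
and this case is included.

\begin{theorem}\label{main}
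Let $Y$ be $\G(k,n)$, $\IG(k,n)$ or $\OG(k,n)$, where respectively
\[
 n\ge 3k,\qquad n\ge 4k-2,\qquad n\ge 4k+3. \tag{$*$}
\]
Let $X$ be a Fano manifold and $\varphi:H^*(Y,\Z)\to H^*(X,\Z)$ an
isomorphism of graded rings. Assume that $\varphi$ respects the small
quantum products and maps $c_i(Y)$ to $c_i(X)$ for $i\le3$. Then $X$ is
biholomorphic to $Y$.

If the lines through a general point of $X$ form a connected family, then
$(*)$ may be weakened to
\[
 n\ge 2k+1,\qquad n\ge 3k-1,\qquad n\ge 3k+3. \tag{$**$}
\]
\end{theorem}

We do not assume that $\varphi$ comes from a map of spaces, nor that the
generator of $\mathrm{Pic}\,X$ has any sections. Under $(*)$ the proof uses
at most seven Gromov--Witten invariants, all of degree one.

\begin{cor}\label{sympl}
Let $Y$ satisfy $(*)$. A compact K\"ahler manifold which is symplectic
deformation equivalent to $Y$ is biholomorphic to $Y$. In particular, every
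integrable complex structure compatible with the standard symplectic form
of $Y$ is isomorphic to the standard one.
\end{cor}

Uniqueness theorems of this kind go back to Hirzebruch and Kodaira
\cite{HK} for projective space and to Brieskorn \cite{Br} for quadrics.
There the divisibility of $c_1$ already characterizes the manifold
\cite{KO}, which is no longer so for the manifolds above. For rational
homogeneous spaces with $b_2=1$, Hwang and Mok \cite{HM1,HM2,HM3} proved
rigidity under K\"ahler deformation. The one exception is $\OG(2,7)$, as
Pasquier and Perrin found \cite{PP}. Hwang and Li \cite{HL} added the odd
symplectic Grassmannians. In these results $X$ is a limit of copies of $Y$,
so its space of lines through a point is a deformation of a known variety.
We have no such family, and a priori this space may have many components,
some of general type. Its determination is the new part of our argument.
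In the range $(**)$ Theorem~\ref{main} contains the rigidity theorems just
mentioned.

Several ingredients are borrowed. The use of curve counts to carry Mori
theory across symplectomorphisms is due to Ruan \cite{Ru}. The Chern
character of the space of lines through a point was computed by Araujo and
Castravet \cite{AC}, following de Jong and Starr \cite{dJS}, and they
already applied adjunction theory to this space. Chapter~3 uses standard
techniques for scrolls and quadric fibrations \cite{BS}. Chapter~4 follows
Hwang and Mok's method of distributions and ends with the recognition
theorems of Mok \cite{Mo}, Hong and Hwang \cite{HH}, and Hwang and Li
\cite{HL}. The second part of Theorem~\ref{main} also needs the sharp
bend-and-break bound of Jovanovic, Lehmann and Riedl \cite{JLR}.

The theorem falls short of the full statement one would like, for all
$G/P$ with $b_2=1$ other than $\OG(2,7)$. We comment at the end on what is
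missing.

\section{Lines through a general point}

Let $X$ be a Fano manifold of dimension $N$ with $H^2(X,\Z)=\Z h$, where
$h$ is ample and $c_1(X)=\iota h$ with $\iota\ge4$. A {\em line} is a
rational curve of $h$-degree one. Fix a general point $x$, and let $M$ be
the fibre over $x$ of the evaluation map $\overline M_{0,1}(X,1)\to X$.

A one-pointed stable map of degree one has irreducible domain and no
automorphisms. It is free if it passes through $x$ \cite[II.3.11]{Ko}.
Hence $M$, if non-empty, is a smooth projective scheme of pure dimension
\[
 m=\iota-2 .
\]
It need not be connected. Let $\pi:U\to M$ be the universal $\PP^1$-bundle,
$e:U\to X$ the evaluation and $\Sigma\subset U$ the marked section. Let $L$
be the cotangent line at the marked point. By Kebekus
\cite[Theorems 3.3, 3.4]{Ke}, the tangent directions at $x$ define a finite
morphism $\tau$ from $M$ to the projective space of lines in $T_xX$, and
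$\tau^*\OO(1)=L$. So $L$ is ample and globally generated.

We denote line bundles and their first Chern classes by the same letter.
For $\gamma\in H^{2j}(X)$ with $j>0$ put
\[
 T(\gamma)=\pi_*e^*\gamma\in H^{2j-2}(M).
\]
We write $\langle\ ,\ ,\ \rangle_1$ for the three-point invariants of genus
zero and degree one.

\begin{lemma}\label{transgress}
\begin{enumerate}
\item $T(h)=1$ and $T(\gamma\gamma')=L\,T(\gamma)T(\gamma')$.
\item $\langle\pt,\gamma,\gamma'\rangle_1=\int_M T(\gamma)T(\gamma')$.
\item $c_1(M)=T(\ch_2X)+\frac m2L$. The class $\ch_2(M)$ is a linear
combination of $T(\ch_3X)$, $L\,T(\ch_2X)$ and $L^2$, with coefficients
depending only on $N$ and $\iota$.
\end{enumerate}
\end{lemma}
\pf
Put $H=e^*h$. Then $1,H$ is a basis of $H^*(U)$ over $H^*(M)$. Both $H$ and
$e^*\gamma$ vanish on $\Sigma$, so $e^*\gamma=H\cdot T(\gamma)$. The normal
bundle of $\Sigma$ is $L^{-1}$. Restricting to $\Sigma$ and to a fibre we
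find $H=\Sigma+L$ and $c_1(T_\pi)=H+\Sigma$. Thus $H^2=HL$, which gives (1).

The fibre of $\overline M_{0,3}(X,1)$ over $x$ is smooth of the expected
dimension and maps birationally to $U\times_MU$. This gives (2).

Part (3) is the formula of \cite{AC}. One applies
Grothendieck--Riemann--Roch to
\[
 T_M=\pi_*\big(e^*T_X(-\Sigma)\big)\big/\pi_*\big(T_\pi(-\Sigma)\big),
\]
the higher direct images being zero by freeness. The two bundles on the
right have first Chern classes $T(\ch_2X)+\frac\iota2L$ and $L$.
\qed

We shall use the cone, base point free and contraction theorems \cite{KM}
freely. We also need the inequality of Ionescu and Wi\'sniewski \cite{Wi}.
Let $R$ be an extremal ray of length $\lambda$ on a projective manifold.
Then the non-trivial fibres of its contraction have dimension at least
$\lambda-1$, and at least $\lambda$ if the contraction is birational.

\begin{lemma}\label{meet}
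Let $M'$ be a component of $M$, covered by an irreducible family $\mathcal V$
of rational curves of $L$-degree one and anticanonical degree $\ell$. If
$R$ is an extremal ray of $M'$ of length $\lambda$ with birational
contraction, then $\ell+\lambda\le m+1$.
\end{lemma}
\pf
We may take for $\mathcal V$ a whole component of the space of rational
curves. It is proper, since curves of degree one cannot break. Let $y$ be a
point on a non-trivial fibre of the contraction. The members of
$\mathcal V$ through $y$ sweep out a set of dimension at least $\ell-1$,
and every curve in this set is numerically proportional to $\mathcal V$
\cite[IV.2.6, II.4.21]{Ko}. If $\ell-1+\lambda>m$, this set meets the fibre
in a curve. Then the covering family $\mathcal V$ is contracted, which is
absurd.
\qed

\section{Classical Grassmann manifolds}

Let $Y$ satisfy $(**)$. It is a Fano manifold with $H^2(Y,\Z)=\Z h$. Let
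$S$ be the tautological bundle and put $\xi_j=c_j(S^*)$, so that $\xi_1=h$.
We attach to $Y$ two integers $r,\delta$, a manifold $F$ and a bundle $E_0$
on $\PP^{k-1}$:
\[
\begin{array}{c|c|c|c|c|c}
 Y&\iota&r&\delta&F&E_0\\ \hline
 \G&n&n-k&n-2k&\PP^{r-1}&\OO(1)^{r}\\
 \IG&n-k+1&n-2k+1&n-3k+2&\PP^{r-1}&\OO(2)\oplus\OO(1)^{r-1}\\
 \OG&n-k-1&n-2k-2&n-3k-2&Q^r&\OO(1)^{r+2}
\end{array}
\]
Here $Q^r$ is the smooth quadric of dimension $r$. With $s=\dim F$ one
checks
\begin{equation}\label{numer}
 m=k-1+s,\qquad 2r-\delta\ge m+1 .
\end{equation}
Condition $(**)$ says that $\delta\ge1$, and it implies $s\ge k-1$.
Condition $(*)$ says that $r+\delta>m+1$, that is, $r\ge2k$, $r\ge2k-1$ or
$r\ge2k+1$ respectively.

In $K$-theory $T_Y$ equals $nS^*-S^*\otimes S$, minus $\Lambda^2S^*$ for
$\IG$ and minus $\mathrm{Sym}^2S^*$ for $\OG$. So $\ch_3(Y)$ is a
polynomial in $h,\xi_2,\xi_3$, and
\begin{equation}\label{ch2}
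 \ch_2(Y)=\Big(r-\frac m2\Big)h^2-\delta\,\xi_2 .
\end{equation}

Let $M_0$ be the space $M$ of Chapter~1 for $Y$, at a general point $S_0$.
A line through $S_0$ is a pencil $\{S\mid S'\subset S\subset S''\}$ with
$\dim S'=k-1$ and $\dim S''=k+1$ \cite{ST}. Sending it to the hyperplane
$S'\subset S_0$ gives a map $M_0\to\PP^{k-1}$. The line $S''/S_0$ is
arbitrary for $\G$. It lies in $S'^\perp/S_0$ for $\IG$, and it is
isotropic in $S_0^\perp/S_0$ for $\OG$. Moreover
$L^{-1}=\mathrm{Hom}(S_0/S',S''/S_0)$. Writing $\PP(E)$ for the bundle of
rank one quotients of $E$, we obtain
\[
 M_0=\PP(E_0)\quad(\G,\IG),\qquad
 M_0=\PP^{k-1}\times Q^r\subset\PP(E_0)\quad(\OG),
\]
with $L=\OO_{\PP(E_0)}(1)$. The map $\tau$ is the embedding by the complete
system $|L|$ into a linear subspace, and
\begin{equation}\label{dimN}
 N=h^0(M_0,L)\quad(\G,\IG),\qquad N=h^0(M_0,L)+\tbinom k2\quad(\OG).
\end{equation}

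Let $a$ be the pull-back of the hyperplane class of $\PP^{k-1}$. Then
$c(S'^*)=(1-a)^{-1}$, hence $c(e^*S^*)=(1+H-a)/(1-a)$. Therefore
$T(\xi_j)=a^{j-1}$. The numbers
\[
 d_j=\int_{M_0}a^jL^{m-j}\qquad(0\le j\le k)
\]
are non-negative, and
\begin{equation}\label{dj}
 d_k=0,\qquad d_{k-1}=\deg F,\qquad
 d_{k-2}=r,\ \ r+1,\ \ 2(r+1)\ \text{ respectively.}
\end{equation}
We also note that $d_0>2d_1$. For $\G$ and $\OG$ this holds because
$d_1/d_0=(k-1)/m$ and $s\ge k$. For $\IG$ it holds because $L-2a$ is the
class of a non-zero effective divisor.

Now let $X$ and $\varphi$ be as in Theorem~\ref{main}. We write $h$ and
$\xi_j$ also for their images under $\varphi$. Since $c_1(X)=\iota h$, the
class $h$ is ample and $\varphi(\pt)=\pt$. On the space $M$ of lines
through a general point of $X$ we {\em define}
\[
 a=T(\xi_2)\in H^2(M,\Z),\qquad z=T(\xi_3)\in H^4(M,\Z).
\]
For $k=2$ we have $z=0$.

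\begin{prop}\label{data}
\begin{enumerate}
\item $K_M+rL=\delta a$ in $H^2(M,\Q)$. In particular $a$ is the class of a
line bundle.
\item $\int_Ma^jL^{m-j}=d_j$ for $0\le j\le k$. In particular
$M\ne\emptyset$.
\item If $k\ge3$ and $(*)$ holds, then
$\int_Ma^{k-1}zL^{s-2}=\int_Ma^{k-2}z^2L^{s-3}=0$.
\item If $(*)$ holds, then $\ch_2(M)\equiv\kappa L^2$ modulo $\Q La+\Q z$.
Here $\kappa=r/2$ for $\G$ and $\IG$, and $\kappa=(r-2)/2$ for $\OG$.
\end{enumerate}
\end{prop}
\pf
Part (1) follows from (\ref{ch2}), Lemma~\ref{transgress} and the Lefschetz
$(1,1)$-theorem.

Suppose $2i+3j\le m+2$. Write the monomial $\xi_2^i\xi_3^jh^{m+2-2i-3j}$ as
a product $\gamma\gamma'$ of two monomials of positive degree. By
Lemma~\ref{transgress},
\[
 \int_Ma^iz^jL^{m-i-2j}=\langle\pt,\gamma,\gamma'\rangle_1 ,
\]
so this number is the same for $M$ and $M_0$. The degree restriction holds
in (2) since $s\ge k-1$. It holds in (3) since there $s\ge2k-2\ge k+1$. On
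$M_0$ we have $z=a^2$ and $a^k=0$, so (2) and (3) follow.

By Lemma~\ref{transgress}, $\ch_2(M)$ and $\ch_2(M_0)$ are given by the
same linear combination of $L^2$, $La$ and $z$. To find the coefficient of
$L^2$, restrict to a fibre $F$ of $M_0\to\PP^{k-1}$. There $a=z=0$ and the
normal bundle is trivial. Moreover $L^2\neq0$ and $\ch_2(F)=\kappa L^2$.
\qed

\section{Determination of the space of lines}

The aim of this chapter is the following statement.

\begin{prop}\label{M=M0}
Under the hypotheses of either part of Theorem~\ref{main} we have
$(M,L)\simeq(M_0,L)$.
\end{prop}

We first construct the projection to $\PP^{k-1}$.

\begin{lemma}\label{nef}
The class $a$ is nef.
\end{lemma}
\pf
Suppose not. By the cone theorem there is an extremal rational curve $C$
with $a\cdot C\le-1$ and $-K_M\cdot C\le m+1$. By
Proposition~\ref{data}(1) we have $-K_M\cdot C\ge r+\delta$. This
contradicts $(*)$.

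Now assume $(**)$ and that $M$ is connected. Let $t>r$ be the smallest
number for which $D=K_M+tL$ is nef. Complete intersection curves $C$ of
members of $|L|$ cover a dense subset of $M$, and they satisfy
\[
 \sigma:=\frac{-K_M\cdot C}{L\cdot C}=r-\delta\,\frac{d_1}{d_0}
 >r-\frac\delta2\ge\frac{m+1}2 .
\]
The main theorem of \cite{JLR} says the following. If $D$ is nef on a
projective $m$-fold $M$ and $C$ is an irreducible curve in its smooth locus
with $K_M\cdot C<0$, then each point $y\in C$ lies on a rational curve $C'$
with $D\cdot C'\le(m+1)(D\cdot C)/(-K_M\cdot C)$. In our case this gives
\[
 D\cdot C'<2(t-\sigma).
\]
Among the rational curves through $y$ satisfying this inequality, choose
$C'$ of least $L$-degree. Then $-K_M\cdot C'\le m+1$, for otherwise $C'$
could be broken keeping $y$ fixed. If $L\cdot C'\ge2$, we would get
$D\cdot C'\ge2t-(m+1)>2(t-\sigma)$. So $L\cdot C'=1$ and
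$-K_M\cdot C'>2\sigma-t$. Curves of degree one form finitely many families,
so one family of such curves covers $M$.

Let $R$ be an extremal ray with $D\cdot R=0$. Its length is at least $t$,
and $(2\sigma-t)+t>m+1$. By Lemma~\ref{meet} its contraction is not
birational. The fibres have dimension at least $t-1$, hence at least $r$.
So $D$ is pulled back from a variety of dimension at most $m-r\le k-1$, and
$D^k=0$. But $D=\delta a+(t-r)L$, so $D^kL^{m-k}>0$ by
Proposition~\ref{data}(2).
\qed

On each component $M_i$ the class $K_M+rL$ now supports a contraction
$f_i:M_i\to B_i$. The base $B_i$ is normal, and $a=f_i^*A_i$ for an ample
line bundle $A_i$. Put $\nu_i=\dim B_i$. The general fibre $F_i$ is a Fano
manifold of dimension $m-\nu_i$ with $-K_{F_i}=rL$.

All components contribute non-negatively to the numbers $d_j$, and $d_k=0$.
Hence $\nu_i\le k-1$. The contribution of $M_i$ to $d_{\nu_i}$ is
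$A_i^{\nu_i}\cdot\deg_LF_i$. If $\nu_i=k-1$, then $(F_i,L)\simeq(F,\OO(1))$
by Kobayashi--Ochiai \cite{KO}. Since $d_{k-1}=\deg F$, there is exactly
one such component. We call it $M_1$ and write $f:M_1\to B$ and $A$ for
$f_1$ and $A_1$. We have
\[
 A^{k-1}=1 .
\]
Put $E=f_*L$. Let $B^\circ$ be the set of smooth points of $B$ over which
the fibre has dimension $s$.

\begin{lemma}\label{flat}
The sheaf $E$ is reflexive. The fibres of $f$ have dimension $s$ outside a
subset of $B$ of codimension at least three. Over $B^\circ$ the sheaf $E$
is locally free and $L$ embeds $M_1$ into $\PP(E)$. The image is all of
$\PP(E)$ for $\G$ and $\IG$, and a family of quadric hypersurfaces for
$\OG$.
\end{lemma}
\pf
The extremal rays contracted by $f$ have length at least $r$. The lines in
the general fibres have anticanonical degree $r$, and $2r>m+1$ by
(\ref{numer}). By Lemma~\ref{meet}, none of these rays is birational. So
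each of them contains a curve in a general fibre. As $F$ has Picard number
one, $f$ contracts a single ray.

A prime divisor which does not dominate $B$ is trivial on this ray, so it
is the pull-back of a Cartier divisor. Therefore subsets of $B$ of
codimension at least two have preimages of codimension at least two, and
$E$ is reflexive. For the same reason, the fibre components of dimension
greater than $s$ sweep out a set of dimension at most $m-2$. Its image has
dimension at most $m-2-(s+1)=\dim B-3$.

Over $B^\circ$ the map $f$ is flat. By Kawamata--Viehweg vanishing,
$R^if_*L^j=0$ for $i>0$ and $j>-r$. So for $b\in B^\circ$ the fibre $F_b$
has $H^i(F_b,L^j)=0$ in the same range, and $E$ is locally free at $b$ with
fibre $H^0(F_b,L)$. Since $s\le r$, we get $H^i(F_b,L^{1-i})=0$ for all
$i>0$. By Castelnuovo--Mumford regularity \cite[1.8.5]{La}, the maps
$H^0(F_b,L)\otimes H^0(F_b,L^j)\to H^0(F_b,L^{j+1})$ are onto for $j\ge1$.
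Thus $L$ embeds $F_b$ in $\PP^{r-1}$ or $\PP^{r+1}$ respectively, as a
Cohen--Macaulay subscheme of the same dimension and degree as $F$.
\qed

Let $\Gamma\subset B^\circ$ be a general complete intersection curve of
$k-2$ divisors in a very ample multiple of $A$. For $k=2$ take $\Gamma=B$.
Put $M_\Gamma=f^{-1}(\Gamma)$.

To compute $K_B\cdot\Gamma$ we must know that $d_{k-2}$ comes from $M_1$
alone. This is where the third Chern class enters.

\begin{lemma}\label{nosecond}
No component of $M$ has $\nu_i=k-2$.
\end{lemma}
\pf
If $M$ is connected there is nothing to prove, so assume $(*)$. For a
component with $\nu_i=k-2$, the general fibre $F_i$ has dimension $s+1$ and
$-K_{F_i}=rL$. For $\G$ and $\IG$ it is the quadric $Q^r$.

For $\OG$ it is a del Pezzo manifold of dimension $r+1\ge6$, with $L$
globally generated. By Fujita's classification \cite{Fu} it is a double
cover of $\PP^{r+1}$ branched along a quartic, a cubic, an intersection of
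two quadrics, or $\G(2,5)$. The last case needs $r=5$, hence $k=2$.

We claim that $z$ vanishes on $F_i$ in rational cohomology. We may assume
$k\ge3$. Then $r\ge5$, and $r\ge7$ for $\OG$. So $H^4(\,\cdot\,,\Q)=\Q L^2$
on $F$ and on all the $F_i$ in question.

Only $M_1$ contributes to $\int_Ma^{k-1}zL^{s-2}=0$. Hence $z$ vanishes on
the general fibre of $f$. Apply the Lefschetz theorem to the fibres of
$M_\Gamma\subset\PP(E|_\Gamma)$ and compare Leray spectral sequences. This
shows that $H^4(M_\Gamma,\Q)$ is spanned by $L^2$ and $L\cdot[F]$. So
$z|_{M_\Gamma}$ is a multiple of $L\cdot[F]$ and has square zero.

Consequently $M_1$ does not contribute to $\int_Ma^{k-2}z^2L^{s-3}=0$.
Neither do the components with $\nu_i<k-2$. If $\nu_i=k-2$ and
$z|_{F_i}=t_iL^2$, then $M_i$ contributes $t_i^2\,A_i^{k-2}\deg_LF_i$. So
all $t_i$ vanish, as claimed.

Proposition~\ref{data}(4) now gives $\ch_2(F_i)=\kappa L^2$. For $\G$ and
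$\IG$ this is false, since $\ch_2(Q^r)=\frac{r-2}2L^2$. For $\OG$ the first
three possibilities have $\ch_2$ equal to $\frac{r-10}2L^2$,
$\frac{r-6}2L^2$ and $\frac{r-4}2L^2$. Finally $\ch_2(\G(2,5))$ is not a
multiple of $L^2$, by (\ref{ch2}).
\qed

\begin{lemma}\label{base}
$(B,A)\simeq(\PP^{k-1},\OO(1))$ and $c_1(E)=c_1(E_0)$. For $\OG$ the
equation of $M_1$ over $B^\circ$ is an everywhere non-degenerate section of
$\mathrm{Sym}^2(E(-1))$.
\end{lemma}
\pf
We divide all degrees on $\Gamma$ and on $M_\Gamma$ by $A\cdot\Gamma$. Let
$\beta$ and $\epsilon$ be the resulting degrees of $K_B$ and $E$. By
Lemma~\ref{nosecond}, the degree of $L^{s+1}$ on $M_\Gamma$ is $d_{k-2}$.
The relative canonical class of $M_\Gamma\to\Gamma$ is
$-rL+f^*(\delta A-K_B)$.

For $\G$ and $\IG$ we have $M_\Gamma=\PP(E|_\Gamma)$. So
$d_{k-2}=\epsilon=\delta-\beta$, and (\ref{dj}) gives $\beta=-k$.

For $\OG$ the equation of $M_\Gamma$ is a section of
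$\mathrm{Sym}^2E\otimes G$, for a line bundle $G$ of some degree $g$. Then
\[
 2\epsilon+g=d_{k-2}=2(r+1),\qquad \epsilon+g=\delta-\beta .
\]
The discriminant is a non-zero section of $(\det E)^2\otimes G^{r+2}$. Its
degree is
\[
 2\epsilon+(r+2)g=2(r+1)(-k-\beta).
\]
So $\beta\le-k$ in all three cases.

Let $\tilde B\to B$ be a resolution. By Kawamata--Viehweg vanishing, for
$t\ge1$ the number $h^0(K_{\tilde B}+tA)$ is a polynomial in $t$ with
leading term $t^{k-1}/(k-1)!$. It vanishes for $t=1,\dots,k-1$, because
then $(K_{\tilde B}+tA)A^{k-2}=\beta+t<0$. Hence it equals
$\binom{t-1}{k-1}$.

Taking $t=k$ gives an effective divisor of degree $\beta+k\le0$. So
$\beta=-k$, and this divisor is exceptional over $B$. Taking $t=k+1$ then
gives $h^0(B,A)=k$. A polarized variety of dimension $k-1$ and degree one
with $k$ sections is projective space \cite[I.1.1]{Fu}.

For $\OG$ we now get $\epsilon=r+2$ and $g=-2$. The discriminant is a
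non-zero regular function on $B^\circ$, hence a constant.
\qed

\noindent{\em Proof of Proposition~\ref{M=M0}.}
Let $\Pi\subset B$ be a general plane, or $\Pi=B$ if $k=2$. By
Lemma~\ref{flat} we have $\Pi\subset B^\circ$. Put $E'=E(-1)|_\Pi$. We
first show that $E|_\Pi\simeq E_0|_\Pi$. Recall that a bundle on $\Pi$
which is trivial on every line is trivial \cite[I.3.2.1]{OSS}.

For $\G$ the bundle $E|_\Pi$ is ample, of rank and degree $r$. So $E'$ is
trivial on every line.

For $\OG$ the bundle $E'$ has degree zero. If it were non-trivial on some
line, then $E'^*$ would have a subbundle $\OO(c)$ there with $c>0$. Such a
subbundle is isotropic. It defines a curve in $M_1$ of $L$-degree
$1-c\le0$, which is impossible.

For $\IG$ the bundle $E|_\Pi$ is ample, of rank $r$ and degree $r+1$. So
$E'$ restricts to $\OO(1)\oplus\OO^{r-1}$ on every line. This settles
$k=2$, so let $k\ge3$. We use the standard construction for uniform bundles
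\cite{OSS}. On the flag manifold in $\Pi\times\Pi^*$ the hyperplane classes
$\eta,\eta'$ satisfy $\eta\eta'=\eta^2+\eta'^2$. The summands $\OO(1)$ form
a line subbundle of the pull-back of $E'$, with class $\eta-j\eta'$ for
some $j\in\Z$. The quotient is pulled back from $\Pi^*$. Therefore
\[
 1+\eta+c_2(E')\eta^2=(1+\eta-j\eta')(1+j\eta'+c\,\eta'^2)
\]
for some integer $c$. Degree three gives $c=0$. Degree two then gives
$c_2(E')=j$ and $j^2=j$.

The contribution of $M_1$ to $d_{k-3}$ is $(c_1^2-c_2)(E|_\Pi)=d_{k-3}-j$.
Suppose $j=1$. By Lemma~\ref{nosecond}, the missing contribution $1$ comes
from a component with $\nu_i=k-3$ and $\deg_LF_i=1$. Since $L$ is globally
generated, $(F_i,L)\simeq(\PP^{r+1},\OO(1))$. This contradicts
$-K_{F_i}=rL$. So $j=0$, and the subbundle descends to $\OO(1)\subset E'$.
The quotient is trivial on all lines, and hence
$E'\simeq\OO(1)\oplus\OO^{r-1}$.

A reflexive sheaf on $\PP^d$, $d\ge3$, is a sum of line bundles if its
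restriction to a hyperplane is \cite{AY}. Restriction to a general
hyperplane preserves reflexivity. Working up from $\Pi$ along a general
flag, we obtain $E\simeq E_0$ in all three cases.

As $L$ is ample and globally generated, it defines a finite morphism
$M_1\to\PP(E_0)$. This morphism is an embedding over $B^\circ$. Its image
is isomorphic to $M_0$. For $\OG$ this holds because the quadratic form of
Lemma~\ref{base} now has constant coefficients. A finite birational
morphism onto a manifold is an isomorphism, so $(M_1,L)\simeq(M_0,L)$.
Finally, $M_1$ accounts for all of $\int_ML^m=d_0$. Since $L$ is ample,
there are no other components.
\qed

\section{Recovering the manifold}

As $M$ is connected, $X$ has a unique covering family of lines. The image
$\tau(M)$ is its variety of minimal rational tangents at $x$. Let
$W_x\subset T_xX$ be the span of $\tau(M)$. These subspaces form a
distribution $\mathcal W$ on a Zariski open subset of $X$. We quote three
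results.
\begin{enumerate}
\item[(a)] Let $\alpha$ be a general point of the cone over $\tau(M)$ and
$\alpha'$ a tangent vector to the cone at $\alpha$. Then the Frobenius
bracket $\Lambda^2W_x\to T_xX/W_x$ vanishes on $\alpha\wedge\alpha'$
\cite{HM1}, \cite[\S2]{Hw}.
\item[(b)] The iterated brackets of $\mathcal W$ span $T_xX$. This is the
non-integrability argument of \cite{HM1}, \cite[\S2]{Hw}. A general line
avoids the singular set of the foliation generated by $\mathcal W$, so it
lies in a leaf. Since $b_2(X)=1$, chains of such lines starting at $x$ fill
a Zariski open set \cite[IV.4.13--14]{Ko}.
\item[(c)] If the variety of minimal rational tangents at a general point
of $X$, as a subvariety of the projectivized tangent space, is projectively
equivalent to that of $Y$, then $X\simeq Y$. This is due to \cite{Mo} for
$\G$, to \cite{Mo,HH} for $\OG$, and to \cite[Theorem 1.6]{HL} for $\IG$.
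\end{enumerate}

\noindent{\em Proof of Theorem~\ref{main}.}
Put $W_0=H^0(M_0,L)^*$. By Proposition~\ref{M=M0}, $\tau$ is the embedding
of $M_0$ by $|L|$ followed by a linear projection $W_0\to W_x$. By (c) it
suffices to show that this surjection is injective.

Let $\mathfrak m=\mathfrak m_1\oplus\mathfrak m_2\oplus\cdots$ be the
graded Lie algebra associated at $x$ with the filtration
$\mathcal W\subset\mathcal W+[\mathcal W,\mathcal W]\subset\cdots$. It is
generated by $\mathfrak m_1=W_x$, and $\dim\mathfrak m=N$ by (b). Let
$\Theta\subset\Lambda^2W_0$ be the span of the bivectors
$\alpha\wedge\alpha'$, where $\alpha$ lies on the cone over $M_0$ and
$\alpha'$ is tangent to the cone at $\alpha$. By (a), the surjection
$\Lambda^2W_0\to\mathfrak m_2$ kills $\Theta$. In what follows $P$ is a
vector space of dimension $k$.

For $\G$ we have $W_0=P\otimes V$ with $\dim V=r$, and the cone consists of
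the tensors $u\otimes v$. The bivectors $(u\otimes v)\wedge(u'\otimes v)$
and $(u\otimes v)\wedge(u\otimes v')$ span the two summands of
\begin{equation}\label{wedge}
 \Lambda^2(P\otimes V)=\Lambda^2P\otimes\mathrm{Sym}^2V\ \oplus\
 \mathrm{Sym}^2P\otimes\Lambda^2V .
\end{equation}
So $\mathfrak m_2=0$, and $\dim W_x=N=\dim W_0$ by (\ref{dimN}).

For $\IG$ we have $W_0=P\otimes V\oplus\mathrm{Sym}^2P$ with $\dim V=r-1$,
and the cone is $\{u\otimes v+cu^2\}$. The space $\Theta$ is stable under
$\mathrm{GL}(P)\times\mathrm{GL}(V)$, hence graded by the degree in $V$. It
contains $\Lambda^2(P\otimes V)$ as before. It contains $u^2\wedge uu'$,
hence the irreducible module $\Lambda^2\mathrm{Sym}^2P$. Its part of degree
one lies in $V\otimes(P\otimes\mathrm{Sym}^2P)$ and contains
\[
 v\otimes(u\otimes u^2)\qquad\text{and}\qquad
 v\otimes(2u\otimes uu'-u'\otimes u^2).
\]
The second of these is the part of degree one of
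$(u\otimes v+u^2)\wedge(u'\otimes v+2uu')$. Now $P\otimes\mathrm{Sym}^2P$
is the sum of $\mathrm{Sym}^3P$ and one other irreducible module. The first
tensor lies in $V\otimes\mathrm{Sym}^3P$ and the second does not. So
$\Theta=\Lambda^2W_0$, and we conclude as for $\G$.

For $\OG$ we have $W_0=P\otimes V$, where $V$ has dimension $r+2$ and
carries a non-degenerate symmetric form. We use the same bivectors as for
$\G$, with $v$ isotropic and $v'\perp v$. They span the second summand of
(\ref{wedge}) and the trace-free part of the first. Hence
\[
 [u\otimes v,\,u'\otimes v']=(v,v')\,\theta(u\wedge u')
\]
for a linear surjection $\theta:\Lambda^2P\to\mathfrak m_2$. Given
$w\in V$, choose a non-isotropic $v\perp w$. Then $u''\otimes w$ commutes
with $u\otimes v$ and $u'\otimes v$, hence with $\theta(u\wedge u')$. So
$\mathfrak m_3=0$ and $N\le\dim W_x+\binom k2$. By (\ref{dimN}) this forces
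$\dim W_x=\dim W_0$.
\qed

\noindent{\em Proof of Corollary~\ref{sympl}.}
A symplectic deformation equivalence induces an isomorphism of cohomology
rings which preserves Chern classes and Gromov--Witten invariants
\cite{RT}. The symplectic invariants agree with the algebraic ones
\cite{Si}. Since $b_2=1$, the symplectic class stays a positive multiple of
$c_1$ during the deformation. So the K\"ahler manifold is Fano, and
Theorem~\ref{main} applies.
\qed

We close with the limits of the result. Some restriction on $(k,n)$ is
necessary. The manifold $\OG(2,7)$ has a smooth projective degeneration
which is not homogeneous \cite{PP}, and by Moser's argument the two are
symplectomorphic. We do not expect the bounds $(*)$ to be sharp. They enter
only through Lemmas~\ref{nef} and \ref{nosecond}, and there only because
$M$ might be disconnected. We have not been able to deduce connectedness
from the Gromov--Witten invariants in the whole range $(**)$. For
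$\delta\le0$ the adjoint class no longer singles out the projection to
$\PP^{k-1}$, and these cases are not treated here. Neither are the
exceptional groups. Finally, the proof depends on the quantum hypothesis,
above all through the equation $d_k=0$. It therefore does not decide
whether a Fano manifold merely homeomorphic to $Y$ is biholomorphic to it.

\end{document}
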